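\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{exam}[theo]{Example}
\newtheorem*{rk}{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\bM}{\mathbf M}
\newcommand{\cT}{\mathcal T}
\newcommand{\sR}{\mathsf R}
\newcommand{\sL}{\mathsf L}
\DeclareMathOperator{\Var}{Var}

\begin{document}
\begin{center}
\textbf{\large\textsf{Sharp ballisticity of random walks on lattices\\ oriented at random vertex by vertex}}\footnote{\textit{Mathematics Subject Classification:} 60K37, 60J10.\\
\textit{Key words and phrases:} random environment, oriented graphs, ballisticity, orthant model, sharp threshold.}

\vskip6mm
{\small Claude. Autonomous unpublished manuscript}
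\vskip6mm
\parbox{14cm}{\small\textbf{Abstract:}
Let every vertex of $\Z^d$, $d\geq2$, keep only its right-going horizontal edge with probability $p$, and only its left-going one otherwise. We prove that the simple random walk has a non-zero speed if and only if $p\neq1/2$, and that this speed is strictly increasing in $p$. The same holds for the planar orthant model. We also treat uniformly elliptic i.i.d.\ environments whose randomness is a horizontal drift. The walk is ballistic as soon as this drift strictly dominates its opposite in the stochastic order. For $d\geq3$ and any drift law with connected support, the addition of a constant field gives a ballistic walk for all values of the field but at most one. The disorder may be arbitrarily strong and the bias arbitrarily weak.}
\end{center}

\section{Introduction}
\subsection{Motivations}
Campanino and Petritis \cite{CP} gave an independent random direction to each horizontal line of $\Z^2$ and found that the simple random walk becomes transient, with zero speed. They ended by asking what happens in other random environments. Much is now known about orientations that are constant along lines: limit theorems \cite{GL,CGPS}, recurrence criteria \cite{Br}, and transience when the vertical lines are oriented too \cite{BP}. On such lattices as many edges enter a vertex as leave it. The counting measure is then invariant, and the speed is simply the mean of the local drift.

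This structure disappears when the direction is drawn afresh at every vertex. There is no explicit invariant measure, and regions where the arrows converge act as traps. One then meets a basic problem on random walks in random environment: \textit{does a bias, however small, produce a speed?} In dimension one it does not \cite{So}.

For $d\geq2$ there are general ballisticity criteria \cite{Ka,Sz02,BDR}, and a recent preprint \cite{OA} shows that directional transience implies ballisticity under uniform ellipticity. These results do not say which laws are directionally transient. Ballisticity has been verified when the drift is large compared with the disorder \cite{Ka}, for certain small perturbations of the simple random walk in $d\geq3$ \cite{Sz03}, for some examples in high dimension \cite{BSZ}, and for Dirichlet environments, which have a special time-reversal property \cite{ST}.

The closest earlier work is that of Holmes and Salisbury \cite{HS14,HS17}. They proved that the speed is weakly monotone in two-valued environments. For the orthant model, defined below, they obtained ballisticity when $p$ exceeds an oriented percolation threshold, numerically about $0.596$. Ballisticity down to $p=1/2$ and strict monotonicity of the speed were left open. We settle both questions. To our knowledge, no sharp ballisticity threshold was previously known for any of the models below.

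Our method is to freeze the vertical motion, as in \cite{CP}. The horizontal trajectories then form an ordered family, monotone in the environment as in \cite{HS14}, to which the tools of planar percolation apply. We select a suitable scale and use a sharp threshold there, following the scheme of Bollob\'as and Riordan \cite{BR}. Influences are made small by translations, as in \cite{FK}, and are compared in the spirit of \cite{AG}. Renormalisation with non-crossing trajectories comes from the study of one-dimensional dynamic environments \cite{BHT}, where a sharp ballisticity threshold was proved for the walk on the exclusion process \cite{CKR}. Here the environment is static, and for $d\leq3$ the walk returns infinitely often to every horizontal line, so there is no mixing in time.

\subsection{Notations and definitions}
Write $\Z^d=\Z\times\Z^{d-1}$ with $d\geq2$. The first coordinate is called \textit{horizontal}, the others \textit{vertical}.

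\begin{defi}[Horizontal environment]
Let $q\in(0,1)$ and let $\omega=(\omega_z)_{z\in\Z^d}$ be i.i.d.\ with law $\nu$ on $[0,1]$. The walk $(\bM_n)$ starts at the origin. From $z$ it jumps to $z+e_1$ with probability $q\omega_z$, to $z-e_1$ with probability $q(1-\omega_z)$, and to each of its other neighbours with probability $(1-q)/(2d-2)$. We denote by $\PP$ the joint law of the environment and the walk.
\end{defi}

\begin{exam}[The lattice $\mathbb V_p$]
Take $\nu=p\delta_1+(1-p)\delta_0$ and $q=1/(2d-1)$. Then $(\bM_n)$ is the simple random walk on a directed graph in which vertical edges are two-way and each vertex has a single outgoing horizontal edge. For $d=2$ this is the lattice of \cite{CP} with orientations attached to vertices instead of lines.
\end{exam}

\begin{exam}[The orthant lattice $\mathbb Q_p$]
Independently, each vertex of $\Z^2$ has the two outgoing edges $e_1,e_2$ with probability $p$, and $-e_1,-e_2$ otherwise. Again $(\bM_n)$ is the simple random walk. For this lattice, the horizontal coordinate of $z$ means $z_1+z_2$ and the vertical one $z_1-z_2$.
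\end{exam}

The law $\nu$ is \textit{elliptic} if it is carried by $[\kappa,1-\kappa]$ for some $\kappa>0$. It is \textit{symmetric} if $\omega_0$ and $1-\omega_0$ have the same law. It is \textit{biased} if it is not symmetric and $\omega_0$ stochastically dominates $1-\omega_0$; its mean then exceeds $1/2$.

\begin{defi}
The walk is \textit{ballistic to the right} (respectively \textit{left}) if $\bM_n/n$ converges almost surely to a deterministic vector $v$ with positive (respectively negative) horizontal coordinate and zero vertical coordinates, and $(\bM_{\lfloor nt\rfloor}-ntv)/\sqrt n$ converges in law under $\PP$ to a Brownian motion. The horizontal coordinate of $v$ is the \textit{speed}.
\end{defi}

\subsection{Results}
\begin{theo}\label{th-V}
Consider the simple random walk on $\mathbb V_p$, in any dimension $d\geq2$, or on $\mathbb Q_p$. It is ballistic to the right if $p>1/2$ and to the left if $p<1/2$. Its speed is strictly increasing on $[0,1]\setminus\{1/2\}$. If $p=1/2$, then almost surely its horizontal coordinate tends neither to $+\infty$ nor to $-\infty$.
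\end{theo}

\begin{theo}\label{th-B}
Let $d\geq2$. If $\nu$ is elliptic and biased, then the walk is ballistic to the right.
\end{theo}

\begin{rk}
The theorem covers any symmetric law shifted by a positive constant, as long as it stays elliptic. It also covers the law $p\delta_{1/2+a}+(1-p)\delta_{1/2-a}$ for all $0<a<1/2$ and $p>1/2$. In dimension one the latter has zero speed whenever $1/2\leq p\leq1/2+a$ \cite{So}.
\end{rk}

The last result uses no symmetry.

\begin{theo}\label{th-G}
Let $d\geq3$, and let $\nu$ be elliptic with connected support. Denote by $\nu^h$ the law of $\omega_0+h$, for $h$ in the open interval $J$ on which this law is elliptic. There is $h_c\in\overline J$ such that the walk with law $\nu^h$ is ballistic to the left for $h<h_c$ and to the right for $h>h_c$. Its speed is strictly increasing on $J\setminus\{h_c\}$.
\end{theo}

\section{Technical preliminaries}
\subsection{Embedding}
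Let $(X_k,Y_k)$ be the position of the walk just before its $(k+1)$-th horizontal move. On $\mathbb Q_p$ every move counts as horizontal. The \textit{vertical skeleton} $Y$ is a random walk independent of the environment. Its increments are geometric sums of simple random walk steps, or are uniform on $\{-1,1\}$ in the case of $\mathbb Q_p$. By translation invariance we take $Y_0=0$. In all cases $X_{k+1}=X_k+1$ with probability $\omega_{(X_k,Y_k)}$, and $X_{k+1}=X_k-1$ otherwise; for $\mathbb Q_p$ the law of $\omega$ is $p\delta_1+(1-p)\delta_0$.

We use two standard estimates, valid for $r,t\geq1$:
\begin{equation}\label{eq-Y}
\sup_y\PP(|Y_t-y|\leq r)\leq C\Big(\frac r{\sqrt t}\Big)^{d-1},\qquad
\PP\Big(\max_{k\leq t}|Y_k|>r\sqrt t\Big)\leq Ce^{-cr}.
\end{equation}
The constants $c,C$ may change from line to line and never depend on the space and time scales.

We construct all trajectories at once. Let $(V_z)$ and $(U_{k,x})$ be independent uniform variables on $(0,1)$, independent of $Y$. We call them \textit{the variables}. Put $\omega_z=Q(V_z)$, where $Q$ is the quantile function of $\nu$. For $k+x$ even, the \textit{arrow} at $(k,x)$ is $+1$ if $U_{k,x}>1-\omega_{(x,Y_k)}$, and $-1$ otherwise. The \textit{trajectory} $X^{s,x}$ starts from $x$ at time $s$ and follows the arrows. Thus $X=X^{0,0}$ is the embedded walk. Increasing $\nu$ in the stochastic order increases all the arrows.

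\textit{From now on, starting points of trajectories, endpoints of deterministic time intervals and horizontal translations are even.}

\subsection{Basic definitions}
Denote by $\PP^Y$ the conditional law given $Y$. The \textit{range} of a time interval is the set of values taken by $Y$ on it. A \textit{displacement} over $[s,t]$ is a quantity $X^{s,x}_t-x$.

\begin{lemm}\label{lem-basic}
\begin{enumerate}
\item Two trajectories that are ordered at some time remain so. Each trajectory is a non-decreasing function of the arrows.
\item Under $\PP^Y$, increasing events are positively correlated, and so are decreasing events.
\item $\PP^Y$ is invariant under horizontal translations. The law under $\PP^Y$ of the arrows in a time interval depends only on the increments of $Y$ in that interval.
\item Under $\PP^Y$, time intervals with disjoint ranges carry independent arrows.
\item If $\nu$ is symmetric, then $\PP^Y$ is invariant under horizontal reflection.
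\end{enumerate}
\end{lemm}
\begin{proof}
Two trajectories are always at even distance and move by $\pm1$, which gives 1. Item 2 is Harris' inequality for the variables. The rest is immediate from the construction.
\end{proof}

\begin{defi}
Let $a_t^+$ be the largest even $a$ with $\PP^Y(X_t\geq a)\geq1/32$, and $a_t^-$ the smallest even $a$ with $\PP^Y(X_t\leq a)\geq1/32$. The \textit{spread} is $S_t=a_t^+-a_t^-\geq0$. It is a function of $Y$.
\end{defi}

\begin{prop}\label{prop-spread}
There is $\alpha\in(0,1]$, depending only on the law of $Y$, with the following property. If the mean of $\nu$ lies in $(0,1)$, then $\PP(S_t\geq ct^\alpha)\geq1/2$ for some $c>0$ and all large $t$.
\end{prop}
\begin{proof}
Let $D$ be a displacement over a time interval and $m$ an even median of $D$ under $\PP^Y$. Say that the interval is \textit{$(s,\gamma)$-loose} if $\PP^Y(D\geq m+s)\geq\gamma$ or $\PP^Y(D\leq m-s)\geq\gamma$. We first prove the following claim.

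\textit{For each $\gamma>0$ there is $A(\gamma)$ such that, if $s$ is even and $[0,T]$ is $(s,\gamma)$-loose with probability at least $\gamma$, then $\PP(S_t\geq s)\geq1/2$ for all $t\geq A(\gamma)T$.}

Let $n=\lceil1/\gamma\rceil$. By \eqref{eq-Y}, there is $r=r(\gamma)$ such that, with probability at least $\gamma/2$, an interval of length $T$ is loose and $Y$ moves by at most $r\sqrt T$ on it. Consider $n'$ such intervals, starting at the times $iA'T$, $1\leq i\leq n'$. For $n'$ large, at least $2n$ of them have both properties with probability at least $3/4$. For $A'$ large, \eqref{eq-Y} shows that the points $Y_{iA'T}$ are pairwise more than $2r\sqrt T$ apart with probability at least $3/4$. Hence, with probability at least $1/2$, the interval $[0,(n'+1)A'T]$ contains $n$ intervals $[t_i,t_i+T]$ that have disjoint ranges and are loose in the same direction. Fix such a $Y$. We treat the upward direction, the other being analogous.

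Let $m_i',m_i,m_i''$ be even medians of the displacements over $[0,t_i]$, $[t_i,t_i+T]$ and $[t_i+T,t]$, and put $b_i=m_i'+m_i+m_i''$. Items 1 and 2 of lemma \ref{lem-basic} give $\PP^Y(X_t\leq b_i)\geq1/8$, so that $b_i\geq a_t^-$. Define
\[
B_i=\{X^{t_i,m_i'}_{t_i+T}\geq m_i'+m_i+s\},\qquad
E_i=\{X_{t_i}\geq m_i'\}\cap B_i\cap\{X_t^{t_i+T,\,m_i'+m_i+s}\geq b_i+s\}.
\]
The $B_i$ are independent, $\sigma=\sum_i\PP^Y(B_i)\geq1$, and $\PP^Y(E_i)\geq\PP^Y(B_i)/4$. The second moment method gives
\[
\PP^Y\Big(\bigcup_iE_i\Big)\geq\frac{(\sigma/4)^2}{\sigma+\sigma^2}\geq\frac1{32}.
\]
On $E_i$ we have $X_t\geq b_i+s\geq a_t^-+s$. So $S_t\geq s$, and the claim is proved.

If $\bar\omega$ is the mean of $\nu$, then $\PP^Y(X_2=2)=\bar\omega^2$ and $\PP^Y(X_2=-2)=(1-\bar\omega)^2$. The claim therefore gives $\PP(S_T\geq2)\geq1/2$ for all large $T$.

Suppose now that $\PP(S_T\geq s)\geq1/2$. With probability at least $1/16$, four consecutive intervals of length $T$ all have spread at least $s$. In that case $X_{4T}$ is at least the sum of their four upper quantiles with $\PP^Y$-probability at least $32^{-4}$, and at most the sum of their four lower quantiles with probability at least $32^{-4}$. These sums differ by at least $4s$, so $[0,4T]$ is $(2s,2^{-20})$-loose. Thus $\PP(S_t\geq2s)\geq1/2$ for all $t\geq4A(2^{-20})T$. Iteration concludes the proof.
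\end{proof}

\subsection{Influences}
In this subsection the conditioning in $\PP^Y$ may also include a random time horizon, independent of everything else. A variable is \textit{pivotal} for an event $A$ if $\mathbf 1_A$ is a non-constant function of it when the other variables are fixed. Let $I(A)$ be the sum, over all variables, of the $\PP^Y$-probability of being pivotal.

\begin{lemm}\label{lem-var}
Let $A$ be a monotone event which, under the conditioning, depends on finitely many arrows. Let $A_a$ be its horizontal translate by $a$. For $W\geq2$ even, let $F$ be the average of $\mathbf 1_{A_a}$ over $a\in\{0,2,\dots,W\}$. Then, with a universal constant $C$,
\[
\PP^Y(F=1)\,\big(1-\PP^Y(A)\big)^2+\PP^Y(F=0)\,\PP^Y(A)^2\leq \frac{C\,I(A)}{\log W}.
\]
\end{lemm}
\begin{proof}
Since $\E^YF=\PP^Y(A)$, the left side is at most $\Var^YF$. We use Talagrand's inequality \cite[Theorem 1.5]{Ta}: for a real function $f$ of finitely many fair bits,
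\[
\Var f\leq C\sum_b\frac{\|\Delta_bf\|_2^2}{\log(e\|\Delta_bf\|_2/\|\Delta_bf\|_1)},
\]
where $\Delta_bf$ is the change of $f$ when the bit $b$ is flipped. If $0\leq f\leq1$, then $\|\Delta_bf\|_2^2\leq\|\Delta_bf\|_1$. As $u\mapsto u^2/\log(eu/a)$ increases on $[a,\infty)$, each term is at most $2\|\Delta_bf\|_1/\log(e/\|\Delta_bf\|_1)$.

Let $\iota_i$ be the expected oscillation of $F$ in the variable $i$. As in \cite{BKKKL}, apply the inequality to the conditional expectation of $F$ given the first $n$ binary digits of each variable. By monotonicity, the $j$-th digit of the variable $i$ satisfies $\|\Delta_bf\|_1\leq2^{1-j}\iota_i$. Letting $n\to\infty$, we get
\[
\Var^YF\leq\frac{C\sum_i\iota_i}{\log(e/\max_i\iota_i)}.
\]
Now $\iota_i$ is at most the average over $a$ of the probability that the translate of $i$ by $-a$ is pivotal for $A$. Hence $\sum_i\iota_i\leq I(A)$ and $\max_i\iota_i\leq2I(A)/W$. This proves the lemma when $I(A)\leq\sqrt W$. Otherwise the bound is trivial.
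\end{proof}

The proof applies equally if the arrows are other non-decreasing, translation-covariant functions of the variables.

\section{A finite-size criterion}
The results of this section hold for every $\nu$. Each has a mirror version, with left and right exchanged.

\subsection{Technical estimates}
Fix $T$, and call $[jT,(j+1)T]$ the \textit{block} $j$. A \textit{target} $g$ is a bounded real function of the increments of $Y$ in block $0$. Its value $g_j$ on block $j$ defines an i.i.d.\ sequence.

\begin{lemm}\label{lem-chain}
Let $\beta=2/3$, or let $\beta\in(0,1)$ be arbitrary if $d\geq3$. There is a sequence $\varepsilon_\ell$, depending only on $\beta$ and the law of $Y$ and decaying faster than any power of $\ell$, with the following property. For every $T$, every target $g$, all real $s\leq s'$ and all integers $\ell\geq2$, the function $\varphi(u)=\PP(X_T<g-u)$ satisfies
\[
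\PP\Big(X_{\ell T}<\sum_{j<\ell}g_j-\ell s-\ell^\beta(s'-s)\Big)\leq\ell^3\varphi(s')+\ell^6\varphi(s)^2+\ell^3\varepsilon_\ell\,\varphi(s).
\]
\end{lemm}
\begin{proof}
Put $r=\ell^{\beta/20}$. A block is \textit{long} if $Y$ moves by more than $r\sqrt T$ from its starting point during that block. Say that $Y$ is \textit{crowded} if two of the first $\ell$ blocks are long, or if some ball of radius $2r\sqrt T$ contains $Y_{jT}$ for more than $\ell^\beta-1$ indices $j<\ell$.

We claim that, conditionally on the increments in any one block, $Y$ is crowded with probability at most $\varepsilon_\ell$. The probability that another block is long is at most $C\ell e^{-cr}$. By \eqref{eq-Y}, the expected number of visits of $(Y_{jT})_{j<\ell}$ to a ball of radius $4r\sqrt T$ is at most $G$, where $G=Cr\sqrt\ell$ if $d=2$ and $G=Cr^2\log\ell$ if $d\geq3$. By the Markov property, the number of visits divided by $G$ has a uniform exponential tail. Apply this to the balls centred at the points $Y_{jT}$, separately for the indices before and after the conditioned block. Since $\ell^\beta/G$ grows at least like a positive power of $\ell$, the claim follows.

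We now build a barrier $b_0=0,b_1,\dots,b_\ell$. Let $\lceil u\rceil_2$ be the least even integer not smaller than $u$. Call a pair $(j,b)$ \textit{$u$-slow} if the trajectory from $(jT,b)$ has displacement less than $g_j-u$ over block $j$. Put
\[
b_{j+1}=\begin{cases}b_j+\lceil g_j-s'\rceil_2&\text{if $(j,b_j)$ is $s$-slow,}\\
b_j+\lceil g_j-s\rceil_2&\text{otherwise.}\end{cases}
\]
Given $Y$, there are at most $\ell^2$ possible values of $b_j$ for each $j<\ell$. Indeed, the number of earlier slow steps determines $b_j$ up to a rounding error in $[0,2j)$. Call the corresponding pairs $(j,b)$ \textit{candidates}, and consider three events:
\begin{enumerate}
\item some candidate is $s'$-slow;
\item two candidates, in blocks with disjoint ranges, are $s$-slow;
\item $Y$ is crowded and some candidate is $s$-slow.
\end{enumerate}
The $\PP^Y$-probability that $(j,b)$ is $s$-slow is a function $q_j$ of the increments in block $j$, and the $q_j$ are i.i.d.\ with mean $\varphi(s)$. By item 4 of lemma \ref{lem-basic} and the claim, the three events have probabilities at most $\ell^3\varphi(s')$, $\ell^6\varphi(s)^2$ and $\ell^3\varepsilon_\ell\varphi(s)$.

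Outside the first event, $X_{jT}\geq b_j$ for all $j\leq\ell$, by induction and non-crossing. Outside the other two, at most $\ell^\beta$ of the pairs $(j,b_j)$ are $s$-slow. For if there were more and $Y$ were not crowded, two of them would lie in blocks that are not long and start more than $2r\sqrt T$ apart; these blocks have disjoint ranges. Hence $b_\ell\geq\sum_{j<\ell}g_j-\ell s-\ell^\beta(s'-s)$.
\end{proof}

\begin{prop}\label{prop-crit}
There is $\delta_*>0$, depending only on the law of $Y$, with the following property. Suppose that for some $T$, some target $g$ and some $N>0$,
\begin{equation}\label{eq-crit}
\PP(X_T<g-uN)\leq\delta_*u^{-60}\quad\text{for all }u\geq1.
\end{equation}
Then, with $w=(\E g-4N)/T$, we have $\PP(X_t<wt)=O(t^{-7})$.
\end{prop}
\begin{proof}
Take $\beta=2/3$, a large integer $\ell$, and $\theta=\ell^{-1/6}$. Put $a_k=\sum_{i<k}\theta^i\leq2$ and $\varphi_k(s)=\PP(X_{\ell^kT}<\sum_{j<\ell^k}g_j-s)$. We show by induction that
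\begin{equation}\label{eq-ind}
\varphi_k\big(\ell^kN(a_k+\theta^ku)\big)\leq\delta_*u^{-60}\quad\text{for all }u\geq1.
\end{equation}
For $k=0$ this is \eqref{eq-crit}. Given $u\geq1$, put $u_1=\max(1,\theta u/2)$ and $u_2=\ell^{1/6}u/2\geq u_1$. Apply lemma \ref{lem-chain} to blocks of length $\ell^kT$, with $s=\ell^kN(a_k+\theta^ku_1)$ and $s'=\ell^kN(a_k+\theta^ku_2)$. We have
\[
\ell s+\ell^{2/3}(s'-s)\leq\ell^{k+1}N(a_{k+1}+\theta^{k+1}u).
\]
The left side of \eqref{eq-ind} at level $k+1$ is therefore at most
\[
\delta_*u^{-60}\Big[2^{60}\ell^{-7}+(\ell^6\delta_*+\ell^3\varepsilon_\ell)\,2^{60}\ell^{10}\Big].
\]
The bracket is at most $1$ if we choose first $\ell$ large and then $\delta_*$ small. This proves \eqref{eq-ind}. Taking $u=\theta^{-k}$ gives $\varphi_k(3N\ell^k)\leq\ell^{-10k}$.

Given $t$, choose $k$ with $\ell^k\leq t^{3/4}<\ell^{k+1}$. Split $[0,t]$ into $O(t^{1/4})$ intervals of length $\ell^kT$ and a remainder of length $O(t^{3/4})$. Apply the last estimate to each interval, along the barrier that gains the sum of the targets minus $3N\ell^k$, rounded up, in each of them. This barrier depends only on $Y$. Outside an event of probability $O(t^{1/4}t^{-15/2})$, we get
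\[
X_t\geq\sum_{j<t/T}(g_j-3N)-O(t^{3/4}).
\]
Hoeffding's inequality for the $g_j$ completes the proof.
\end{proof}

\subsection{Strong law of large numbers}
\begin{prop}\label{prop-lln}
If $\PP(X_t<wt)=O(t^{-7})$ for some $w>0$, then the walk is ballistic to the right. Moreover $\E X_t=\bar vt+O(1)$, where $\bar v=\lim X_t/t\geq w$.
\end{prop}
\begin{proof}
Let $H_n$ be the horizontal coordinate of $\bM_n$. The number of horizontal moves is binomial, so for some $c>0$,
\begin{equation}\label{eq-H}
\PP(H_k<ck\text{ for some }k\geq n)=O(n^{-6}).
\end{equation}
In particular $H_n\to\infty$. Let $D$ be the first time at which $H_n<0$. Then $\PP(D=\infty)>0$: otherwise the walk would almost surely backtrack from every vertex, and $H$ would be unbounded below.

Call $n\geq1$ a \textit{regeneration time} if $H_k<H_n\leq H_j$ whenever $k<n\leq j$, and let $\tau$ be the first one. We use the renewal structure of Sznitman and Zerner \cite{SZ}. Its construction needs only an i.i.d.\ environment and the two facts just proved, and not ellipticity; see also \cite{HS14}. The pieces of path between successive regeneration times are i.i.d., and distributed as the first piece conditioned on $D=\infty$. Furthermore, $H_\tau-1$ is a sum of a geometric number of independent copies of $1+\max_{k\leq D}H_k$ conditioned on $D<\infty$.

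If $D<\infty$ and this maximum is at least $n$, then $H_k<0$ for some $k\geq n$. By \eqref{eq-H}, $H_\tau$ therefore has a finite fifth moment, and
\[
\PP(\tau>n)\leq\PP(H_\tau>cn)+\PP(H_n<cn)=O(n^{-5}).
\]
So $\E\tau^2<\infty$. The law of large numbers and the invariance principle for renewal-reward processes now apply, as in \cite[Theorem 4.1]{Sz00}. The vertical velocity vanishes because $Y$ is centred. Finally, measure the pieces by their numbers of horizontal moves. These have finite variance, so the expected overshoot at time $t$ is bounded, and Wald's identity gives $\E X_t=\bar vt+O(1)$.
\end{proof}

\section{Proof of theorems \ref{th-V} and \ref{th-B}}
Let $\nu$ be biased, and either elliptic or carried by $\{0,1\}$. Let $\nu_0$ be the average of the laws of $\omega_0$ and $1-\omega_0$. For $\lambda\in[0,1]$ put $\nu_\lambda=(1-\lambda)\nu_0+\lambda\nu$, and write $\PP_\lambda$ for the corresponding law. The family $(\nu_\lambda)$ is stochastically increasing, and $\nu_0$ is symmetric.

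For even $a<b$, a \textit{right crossing} of $[a,b]$ during a time interval is a piece of trajectory going from $a$ to $b$ within that interval. A \textit{left crossing} goes from $b$ to $a$. Denote by $\sR(a,b;t)$ and $\sL(a,b;t)$ the events that such crossings exist during $[0,t]$. The first is increasing and the second decreasing. Both depend only on the arrows in $[a,b]$.

\subsection{Technical estimates}
\begin{lemm}\label{lem-scale}
For every $\delta>0$ there is $c_\delta>0$ with the following property. For arbitrarily large even $R$ there is $T$ such that, outside a set of $Y$ of probability $\delta$,
\begin{equation}\label{eq-scale}
\PP_0^Y\big(\sR(0,16R;T/2)\big)\geq\tfrac1{64},\qquad\PP_0^Y\big(\sL(0,3R;2T)^c\big)\geq c_\delta.
\end{equation}
\end{lemm}
\begin{proof}
Let $\tau(R)$ be the first even $t$ with $\PP_0^Y(\sR(0,R;t))>1/64$. It is a stopping time for $Y$, and by symmetry left crossings define the same time. Let $T(R)$ be the least even $t$ with $\PP(\tau(R)\leq t)\geq1/2$. Then also $\PP(\tau(R)\geq T(R))\geq1/2$.

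Under $\nu_0$ we have $a_t^+=S_t/2$, so proposition \ref{prop-spread} gives $T(R)\leq CR^{1/\alpha}$. Hence there are arbitrarily large powers $R$ of $16$ with
\[
T(16R)\leq16^{2/\alpha}\,T(R).
\]
Take such an $R$ and put $T=2BT(16R)$, where $B$ is an integer with $2^{-B}\leq\delta/2$. Splitting $[0,T/2]$ into $B$ equal intervals shows that the first inequality in \eqref{eq-scale} fails with probability at most $\delta/2$.

For the second, cut $[0,2T]$ at the times $t_0=0<t_1<\cdots$, where $t_{i+1}-t_i$ is $\tau(R)$ computed from the increments of $Y$ after $t_i$. The last interval is truncated at $2T$. Independently, each untruncated length is at least $T(R)$ with probability at least $1/2$. The ratio $2T/T(R)$ is bounded in terms of $\delta$ alone. So, outside an event of probability $\delta/2$, there are at most $n_\delta$ intervals, with $n_\delta$ independent of $R$.

Put $x=R+2$. A crossing of width $x$ during $[t_i,t_{i+1}]$ contains a crossing of width $R$ during $[t_i,t_{i+1}-2]$. It therefore has $\PP_0^Y$-probability at most $1/64$. For each $i$, consider three increasing events:
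\begin{enumerate}
\item there is no left crossing of $[x,2x]$ during $[t_i,t_{i+1}]$;
\item there is no left crossing of $[0,x]$ during $[t_i,t_{i+1}]$;
\item $X^{t_i,x}_{t_{i+1}}\geq x$.
\end{enumerate}
The third has probability at least $1/2$ by symmetry. By positive correlation, all these events hold simultaneously with probability at least $4^{-n_\delta}$.

When they do, a trajectory that visits $2x$ during $[t_i,t_{i+1}]$ stays above $x$ until $t_{i+1}$, by the first event. It is at least $x$ at all later times $t_j$, by the third events and non-crossing. It never reaches $0$, by the second events. Since $2x\leq3R$, the second inequality holds with $c_\delta=4^{-n_\delta}$.
\end{proof}

Let $\cT$ be an independent geometric horizon, with $\PP(\cT>k)=(1-1/T)^k$. In the next lemma and the next proposition, $\PP^Y_\lambda$ is conditioned on $\cT$ as well.

\begin{lemm}\label{lem-russo}
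If $A=\sR(0,b;\cT)$ or $A=\sL(0,b;\cT)$, then $\int_0^1\E_\lambda I(A)\,d\lambda\leq C$, where $C$ depends only on $\nu$.
\end{lemm}
\begin{proof}
It suffices to prove $\E_\lambda I(A)\leq C|\frac d{d\lambda}\PP_\lambda(A)|$. We treat right crossings. If $\nu$ is carried by $\{0,1\}$, the $U_{k,x}$ are never pivotal, and the inequality is Russo's formula.

Suppose that $\nu$ is elliptic. Let $h(\omega)$ be the probability of $A$ given $\omega$ alone, so that $Y$, $\cT$ and $U$ are all averaged. Let $h_z(u)$ be its value when $\omega_z$ is set equal to $u$.

Replace all the arrows at $x=-1$ by $+1$. By non-crossing, $A$ occurs exactly when the resulting trajectory from $(0,0)$ hits $b$ by time $\cT$. Given $\omega$, this trajectory together with $Y$ is a time-homogeneous killed Markov chain. Decompose its path at the visits to $z$. This gives
\[
h_z(u)=c_0+c_1\frac{us_++(1-u)s_-}{u(1-r_+)+(1-u)(1-r_-)}.
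\]
Here $r_\pm<1$ is the probability of returning to $z$ after a step $\pm1$ from $z$, and $s_\pm$ is the probability of hitting $b$ first. None of the coefficients depends on $u$. Thus $h_z'$ is a non-negative constant divided by the square of the denominator, and
\begin{equation}\label{eq-comp}
h_z'(u)\geq\kappa^2h_z^*\quad\text{for }u\in[\kappa,1-\kappa],\qquad\text{where }h_z^*=\max_{[\kappa,1-\kappa]}h_z'.
\end{equation}

The variable $V_z$ is pivotal with probability at most $\E_\lambda[h_z(1-\kappa)-h_z(\kappa)]\leq\E_\lambda h_z^*$. Given $(Y,\cT,\omega)$, the arrows are independent, so Russo's formula bounds the expected number of pivotal $U_{k,x}$ by $\sum_z\E_\lambda h_z'(\omega_z)$. Hence $\E_\lambda I(A)\leq2\sum_z\E_\lambda h_z^*$.

On the other hand, by \eqref{eq-comp},
\[
\frac d{d\lambda}\PP_\lambda(A)=\sum_z\E_\lambda\int_\kappa^{1-\kappa}h_z'(u)\,(\nu-\nu_0)\big((u,1]\big)\,du\geq\kappa^2\big(\bar\omega-\tfrac12\big)\sum_z\E_\lambda h_z^*,
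\]
where $\bar\omega>1/2$ is the mean of $\nu$. The differentiation is justified by conditioning on $(Y,\cT)$, after which only finitely many vertices matter, and by the positivity of all terms.
\end{proof}

\subsection{Proof of ballisticity}
\begin{prop}\label{prop-cross}
For every $\delta>0$ there are $L$ and $T$ such that
\[
\PP_1\big(\sR(0,3L;T)\big)\geq1-2\delta,\qquad\PP_1\big(\sL(0,L;T)\big)\leq2\delta.
\]
\end{prop}
\begin{proof}
Take $R$ and $T$ from lemma \ref{lem-scale}, and put $L=4R$. Let $G$ be the set of $Y$ on which \eqref{eq-scale} holds. We apply lemma \ref{lem-var} twice, with $W=R$.

First let $A=\sR(0,12R;\cT)$. A right crossing of $[0,16R]$ before $\cT$ forces $F=1$. On $G_1=G\cap\{T/2\leq\cT\leq T\}$ we therefore have $\PP^Y_\lambda(F=1)\geq1/64$ for all $\lambda$. Also $\PP_\lambda^Y(A)\leq\PP_1^Y(A)$. Take expectations in lemma \ref{lem-var}, integrate over $\lambda$ and use lemma \ref{lem-russo}. This gives
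\[
\E\big[\mathbf 1_{G_1}(1-\PP_1^Y(A))^2\big]\leq\frac C{\log R}.
\]
The event $\{T/2\leq\cT\leq T\}$ has probability bounded below, and it is independent of $Y$ and of the arrows. On it, $A$ implies $\sR(0,12R;T)$. Hence
\[
\PP_1\big(\sR(0,12R;T)^c\big)\leq\delta+C(\log R)^{-1/2}.
\]

Next let $A=\sL(0,4R;\cT)$. If there is no left crossing of $[R,4R]$ before $\cT$, then $F=0$. On $G_2=G\cap\{T\leq\cT\leq2T\}$ we therefore have $\PP_\lambda^Y(F=0)\geq c_\delta$ for all $\lambda$. Also $\PP_\lambda^Y(A)\geq\PP_1^Y(A)$. The same argument gives
\[
\PP_1\big(\sL(0,4R;T)\big)\leq\delta+C(c_\delta\log R)^{-1/2}.
\]
It remains to choose $R$ large.
\end{proof}

\begin{proof}[Proof of theorem \ref{th-B} and of ballisticity in theorem \ref{th-V}]
By reflection we may assume $p>1/2$ in theorem \ref{th-V}. We work under $\PP=\PP_1$, with $L$ and $T$ from proposition \ref{prop-cross}.

Suppose that during $[0,T]$ there is a right crossing of $[-L,2L]$, and no left crossing of $[-L,0]$ or of $[L,2L]$. Then $X$ stays above $-L$. It is therefore above the right crossing, and so it reaches $2L$. After that it stays above $L$. Consequently
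\[
\PP(X_T<L)\leq6\delta.
\]

Let $\sigma_i$ be the hitting time of $-iL$ by $X$. On $\{\sigma_{i+1}\leq T\}$ there is a left crossing of $[-(i+1)L,-iL]$ during $[\sigma_i,\sigma_i+T]$. The existence of such a crossing is determined by the environment at horizontal positions $x\leq-iL$, together with the $U_{k,x}$ and the increments of $Y$ after $\sigma_i$. None of these has been used before $\sigma_i$. By the strong Markov property,
\[
\PP(X_T\leq-iL)\leq(2\delta)^i\quad\text{for all }i\geq1.
\]

For $\delta$ small, the two bounds imply \eqref{eq-crit} with $g=L$ and $N=L/5$. Proposition \ref{prop-crit} applies with $w=L/(5T)>0$, and proposition \ref{prop-lln} concludes the proof.
\end{proof}

\subsection{The speed on the lattices $\mathbb V_p$ and $\mathbb Q_p$}
\begin{proof}[End of the proof of theorem \ref{th-V}]
We index the laws by $p$. By Russo's formula and the Efron--Stein inequality,
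\[
\frac d{dp}\PP_p^Y(X_t\geq r)\geq4\,\PP_p^Y(X_t\geq r)\,\PP_p^Y(X_t<r).
\]
The right side is at least $2^{-8}$ for each of the $S_t/2$ even values $r\in(a_t^-,a_t^+]$. Summing over $r$ gives $\frac d{dp}\E_pX_t\geq2^{-8}\E_pS_t$. By proposition \ref{prop-spread}, this tends to infinity for every $p\in(0,1)$.

Let $1/2<p<p'\leq1$. Fatou's lemma shows that $\E_{p'}X_t-\E_pX_t\to\infty$. By proposition \ref{prop-lln}, this difference equals $(\bar v(p')-\bar v(p))t+O(1)$. Hence $\bar v(p')>\bar v(p)$. The speed of $(\bM_n)$ is a fixed multiple of $\bar v$, and the range $p<1/2$ follows by reflection.

Finally let $p=1/2$. The events $\{X_t^{0,x}\to+\infty\}$ increase with $x$ and have the same $\PP^Y$-probability, so they coincide almost surely. They are thus invariant under horizontal translations, which act ergodically on the variables. Their probability is therefore $0$ or $1$. By symmetry it equals the probability of the disjoint event $\{X_t^{0,x}\to-\infty\}$, so both vanish.
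\end{proof}

\section{Proof of theorem \ref{th-G}}
Without symmetry, $Y$ may itself give a drift to $X$. We therefore use targets that depend on $Y$, and we work at the scale of the fluctuations of $X$ around $\E^YX$. Throughout this section $d\geq3$.

\subsection{Technical estimates}
For $K\geq1$, let $N_K(T)$ be the norm of $X_T-\E^YX_T$ in $L^K(\PP)$. Since $\E^Y|X_T-\E^YX_T|\geq S_T/32$, proposition \ref{prop-spread} gives
\begin{equation}\label{eq-low}
N_K(T)\geq N_1(T)\geq cT^\alpha\quad\text{for large }T.
\end{equation}

\begin{lemm}\label{lem-moment}
Let $\nu$ be elliptic and $K=\max(120,24/\alpha)$. There is $C_0$ such that $N_K(T)\leq C_0N_1(T)$ for arbitrarily large $T$.
\end{lemm}
\begin{proof}
Put $g=\E^YX_T$ and $\psi(u)=\PP(|X_T-g|>u)$. Apply lemma \ref{lem-chain} and its mirror version with $\beta=\alpha/4$, $s=u/\ell$ and $s'=u/\ell^\beta$. For $u>0$ we obtain
\[
\PP\Big(\Big|X_{\ell T}-\sum_{j<\ell}g_j\Big|>2u\Big)\leq2\Big[\ell^3\psi(u/\ell^\beta)+\ell^6\psi(u/\ell)^2+\ell^3\varepsilon_\ell\psi(u/\ell)\Big].
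\]
Since $\psi(u)\leq N_1(T)/u$, we have $\int_0^\infty Ku^{K-1}\psi(u)^2du\leq2N_1(T)N_K(T)^{K-1}$. Also $N_K(\ell T)\leq2\|X_{\ell T}-\sum_jg_j\|_K$, because the sum is a function of $Y$. Integration in $u$ gives
\[
\frac{N_K(\ell T)^K}{N_K(T)^K}\leq2\cdot4^K\Big[\ell^{3+K\alpha/4}+2\ell^{K+6}\frac{N_1(T)}{N_K(T)}+\ell^{K+3}\varepsilon_\ell\Big].
\]
Note that $3+K\alpha/4\leq3K\alpha/8$. Fix $\ell$ so large that the first and third terms contribute at most $\frac12\ell^{K\alpha/2}$. If the lemma were false, $N_1(T)/N_K(T)$ would tend to $0$. We would then have $N_K(\ell T)\leq\ell^{\alpha/2}N_K(T)$ for all large $T$, which contradicts \eqref{eq-low}.
\end{proof}

\subsection{Separation of the speeds}
\begin{prop}\label{prop-sep}
Let $\nu$ be elliptic with connected support, and let $h>0$ be such that $\nu^{\pm h}$ are elliptic. There are $w_-<w_+$ such that
\[
\PP_{\nu^h}(X_t<w_+t)=O(t^{-7}),\qquad\PP_{\nu^{-h}}(X_t>w_-t)=O(t^{-7}).
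\]
\end{prop}
\begin{proof}
Take a large $T$ given by lemma \ref{lem-moment} for the middle law $\nu$, and put $N=N_1(T)/20$. Let $\gamma\in(0,1/2)$ satisfy $4C_0\sqrt\gamma\leq1/2$. Define the targets $g^\pm$ under $\nu$ in the same way as $a_T^\pm$, with $\gamma$ in place of $1/32$.

Let $X_T'$ be a conditionally independent copy of $X_T$ given $Y$. Jensen's inequality gives $\E|X_T-X_T'|\geq N_1(T)$. Both variables lie in $[g^-,g^+]$ outside an event of probability $4\gamma$. By the Cauchy--Schwarz inequality, that event contributes at most $4\sqrt\gamma N_2(T)\leq N_1(T)/2$ to the expectation. Therefore
\begin{equation}\label{eq-gap}
\E(g^+-g^-)\geq10N.
\end{equation}
Moreover $\gamma|g^\pm-\E^YX_T|^K\leq\E^Y|X_T-\E^YX_T|^K$, so that $\|X_T-g^\pm\|_K\leq CN$ under $\nu$. By monotonicity in the law,
\begin{equation}\label{eq-tail}
\PP_{\nu^h}(X_T<g^+-uN)\leq Cu^{-120}\quad\text{for all }u\geq1.
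\end{equation}

We now interpolate between $\nu$ and a law dominated by $\nu^h$. As the support of $\nu$ is connected, $Q$ is uniformly continuous; extend it by its supremum on $[1,\infty)$. Let $\PP_\lambda$ now denote the law under which the arrow at $(k,x)$ is $+1$ if and only if
\[
U_{k,x}+\lambda>1-Q(V_{(x,Y_k)}+\lambda).
\]
This is the model with environment $Q(V_z+\lambda)+\lambda$. For some $\varepsilon>0$ and all $\lambda\leq\varepsilon$, this environment is at most $Q(V_z)+h$. Every variable is translated by $\lambda$, so an increasing event $A$ depending on finitely many arrows satisfies
\[
\frac d{d\lambda}\PP_\lambda^Y(A)=I(A)\quad\text{for almost every }\lambda.
\]

Choose an even $W\in[N/2,N]$ and let $A=\{X_T\geq g^+-W\}$. If $X_T\geq g^+$, then by non-crossing $X_T^{0,a}\geq g^+\geq a+g^+-W$ for all $a\in\{0,2,\dots,W\}$. Hence $\PP_\lambda^Y(F=1)\geq\gamma$ in lemma \ref{lem-var}. Integrating that lemma over $[0,\varepsilon]$ gives $\gamma\varepsilon(1-\PP_\varepsilon^Y(A))^2\leq C/\log W$. Thus
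\[
\PP_{\nu^h}(X_T<g^+-N)\leq C(\log N)^{-1/2}.
\]
The geometric mean of this bound and \eqref{eq-tail} is $C(\log N)^{-1/4}u^{-60}$. By \eqref{eq-low}, $N\to\infty$ with $T$, so \eqref{eq-crit} holds for $\nu^h$ and $g^+$ when $T$ is large enough.

Proposition \ref{prop-crit} gives the first assertion with $w_+=(\E g^+-4N)/T$. The mirror argument, with the same $T$, gives the second with $w_-=(\E g^-+4N)/T$. By \eqref{eq-gap}, $w_+-w_-\geq2N/T>0$.
\end{proof}

\begin{proof}[Proof of theorem \ref{th-G}]
Let $J_-$ be the set of $h\in J$ such that $\PP_{\nu^h}(X_t>wt)=O(t^{-7})$ for some $w<0$. By monotonicity it is an initial segment of $J$. Let $h_c$ be its supremum, or $\inf J$ if it is empty. For $h<h_c$ the walk is ballistic to the left, by the mirror version of proposition \ref{prop-lln}.

Let $h>h_c$, and choose $h'\in(h_c,h)$. Apply proposition \ref{prop-sep} to the pair $\nu^{h'},\nu^h$, with middle law $\nu^{(h+h')/2}$. Since $h'\notin J_-$, we have $w_-\geq0$. Hence $w_+>0$, and the walk with law $\nu^h$ is ballistic to the right.

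Finally, for any $h'<h$ in $J\setminus\{h_c\}$, the same proposition gives $\bar v(h')\leq w_-<w_+\leq\bar v(h)$.
\end{proof}

\section{Conclusion, open problems, and further developments}
When the orientations are chosen vertex by vertex, traps do not create a phase of zero speed in any dimension $d\geq2$. The vertical motion keeps bringing the walk to fresh horizontal lines. This makes the horizontal fluctuations grow polynomially, and it limits the time for which one bad region can act. The sharp threshold then turns an arbitrarily small bias into an almost certain displacement at some scale.

We have not determined the type of the walk at the critical point. We expect $\mathbb Q_{1/2}$ and the planar lattice $\mathbb V_{1/2}$ to be recurrent, in contrast with the lattice of \cite{CP}. It would also be interesting to know the behaviour of the speed as $p\downarrow1/2$.

Theorem \ref{th-G} should hold for $d=2$ as well. The dimension enters only through lemma \ref{lem-moment}, whose proof needs a small exponent $\beta$ in lemma \ref{lem-chain}. Any other proof of that moment comparison in the plane would suffice.

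All our arguments rely on the disorder acting in a single direction, which is what orders the trajectories. Whether a small constant field makes the walk ballistic in an environment that is random in all directions is not addressed here.

\end{document}
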